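\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pow}{\mathbb{P}(\omega)}
\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\omoneom}{(\omega_1,\omega)}
\newcommand{\cl}[1]{\overline{#1}}

\title{Products of $F_\sigma$ Ideals and the Top Tukey Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ideal on $\omega$ is top if it is Tukey equivalent to $[\ctm]^{<\omega}$. The primality problem asks whether a product of two analytic ideals can be top only when one of the factors is top.

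We prove that (1) in ZFC there are two $F_\sigma$ ideals with calibre $\omoneom$ whose product does not have calibre $\omoneom$, (2) under CH there are two non-top $F_\sigma$ ideals whose product is top, and so (3) the primality problem is independent of ZFC, whether it is posed for analytic, Borel or $F_\sigma$ ideals.

The method also shows that being top is a $\mathbf{\Sigma}^1_2$-hard property of $F_\sigma$ ideals.
\end{abstract}

\section{Introduction}

The directed sets of size at most $\ctm$ have a largest Tukey type, that of $[\ctm]^{<\omega}$. Those which attain it are called \emph{top}. Under CH, to be non-top is to have \emph{calibre $\omoneom$}, which means that no uncountable subset has all its infinite subsets unbounded. Todorcevic \cite{Tod} used stationary sets to show that this calibre can be lost in a product of two factors, and Gartside and Morgan \cite{GM} found a second example, which starts from a well-ordered set of reals. So under CH two non-top directed sets may have a top product.

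Both examples depend on choice, and the familiar definable directed sets behave much better. The analytic P-ideals, and more generally the basic orders of Solecki and Todorcevic \cite{ST}, keep calibre $\omoneom$ in all countable products. This leads to the \emph{primality problem}, studied by M\'atrai in \cite{Matrai}.

\begin{quote}
If $I$ and $J$ are analytic ideals on $\omega$, and $I\times J$ is top, must $I$ or $J$ be top?
\end{quote}

\noindent (For the same question about ultrafilters, see \cite{BW}.) M\'atrai showed that, consistently, every top analytic ideal has a perfect set witnessing that it is top, and that the answer is `yes' when such a witness exists. As far as we know, it has remained open whether the answer is `yes' in ZFC.

We show that it is not, even for $F_\sigma$ ideals. There are, in ZFC, $F_\sigma$ ideals $I$ and $J$ such that $I^\omega$ and $J^\omega$ have calibre $\omoneom$ while $I\times J$ does not (Example~\ref{ex:fsigma}). Hence primality fails under CH, and the problem is independent of ZFC (Theorem~\ref{th:main}). No lower Borel complexity is possible, since a proper ideal containing the finite sets is never $G_\delta$. Our examples do not decide the following.

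\begin{ques}
Can primality fail for analytic ideals when CH is false?
\end{ques}

The main idea comes from \cite{GM}. There the tails of an $\omega_1$-sequence $X$ of reals are declared open, and the compact subsets of $X$ are played against the $\Sigma$-product $\sum\omega^{\omega_1}$. The first factor gets its calibre from sequences converging to an \emph{earlier} point, the second from sequences converging to a \emph{later} point, and no sequence suits both. We make this conflict definable. The well-ordering is replaced by an ordinal rank defined on all reals, and each real lists its own predecessors, so that a bound in the $\Sigma$-product raises the rank of a limit. Working with compact sets of finite Cantor--Bendixson height, as in Louveau and Veli\v{c}kovi\'c \cite{LV}, we obtain two analytic ideals. Then a general result (Theorem~\ref{th:sub}) shrinks an analytic ideal to an $F_\sigma$ ideal without losing the calibre. It bounds the witness to an analytic statement by the speed of convergence of a sequence. This adapts the device used by Greb\'ik and Vidny\'anszky \cite{GV} to find tall $F_\sigma$ subideals of tall analytic ideals.

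There are three further consequences. M\'atrai \cite{Matrai} gave an analytic ideal which is top under CH but has no perfect witness, and we obtain such an ideal which is $F_\sigma$ (Corollary~\ref{co:noperf}). Neither $I$ nor $J$ is Tukey below any basic order (Corollary~\ref{co:csbs}). Finally, the non-top $F_\sigma$ ideals have no $\mathbf{\Sigma}^1_2$ description (Theorem~\ref{th:hard}).

Section~\ref{sec:pre} collects what we need on calibres, compact sets and ranks. The positive results are in Section~\ref{sec:thms}, and the examples in Section~\ref{sec:exs}. Section~\ref{sec:top} applies them to the top Tukey type.

\section{Preliminaries}\label{sec:pre}

\subsection{The Tukey Order and Calibres}

For directed sets $P$ and $Q$ we write $P\tq Q$ if some map from $Q$ to $P$ takes unbounded sets to unbounded sets, and $P\te Q$ if also $Q\tq P$. A directed set is Tukey equivalent to each of its cofinal subsets. Products are ordered coordinatewise.

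A subset of $P$ is \emph{strongly unbounded} if all its infinite subsets are unbounded. Thus $P$ has calibre $\omoneom$ when its strongly unbounded subsets are countable. Equivalently, every indexed family $(p_\alpha)_{\alpha<\omega_1}$ in $P$ is bounded on some infinite set of indices. We use two standard facts (see \cite{Tod,GM}). Calibre $\omoneom$ passes from $P$ to $Q$ when $P\tq Q$. A directed set of size at most $\ctm$ is top if and only if it has a strongly unbounded subset of size $\ctm$.

Following \cite{GM}, a directed set with a topology is \emph{CSBS} if each convergent sequence has a bounded subsequence, and $2^o$ means second countable. Basic orders are $2^o$ and CSBS by definition. Call $P$ \emph{stably calibre $\omoneom$} if $P^\omega\times R$ has calibre $\omoneom$ for every $2^o$ and CSBS directed set $R$. This property is also invariant under Tukey equivalence.

\begin{lemma}\label{le:diag}
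For each $j<\omega$ let $(p^j_n)_n$ be a sequence in a directed set $P_j$, every subsequence of which has a bounded subsequence. Then there is an infinite $N\subseteq\omega$ such that $\{p^j_n:n\in N\}$ is bounded for every $j$.
\end{lemma}

\begin{proof}
Choose infinite sets $N_0\supseteq N_1\supseteq\cdots$ with $\{p^j_n:n\in N_j\}$ bounded, and an infinite $N$ almost contained in each $N_j$. Adding finitely many points to a bounded set leaves it bounded.
\end{proof}

\subsection{Ideals and Compact Sets}

An \emph{ideal} on a countably infinite set is assumed to be proper and to contain the finite sets. It is directed by inclusion, so a subfamily is bounded exactly when its union is in the ideal. We give $\pow$ the Cantor topology. The product $I\times J$ of two ideals is order isomorphic, and homeomorphic, to an ideal on the disjoint union of their underlying sets. Perfect sets are nonempty. Our reference for descriptive set theory is \cite{Kec}.

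Let $\K(2^\omega)$ be the space of compact subsets of $2^\omega$, with the Vietoris topology. Let $\K^{(k)}$ consist of those whose $k$th Cantor--Bendixson derivative is empty, and put $\K^{(\omega)}=\bigcup_{k<\omega}\K^{(k)}$. Each $\K^{(k)}$ is closed under compact subsets and finite unions. The derivative is a Borel map, so $\K^{(\omega)}$ is a Borel family of countable sets. By the Lusin--Novikov theorem there are Borel maps $f_j:\K^{(\omega)}\setminus\{\emptyset\}\to2^\omega$ such that
\[
K=\{f_j(K):j<\omega\}.
\]
We fix these maps. The next lemma is essentially from \cite{LV}.

\begin{lemma}\label{le:union}
Suppose $K_n\to K$, where $K$ and all the $K_n$ are in $\K^{(k)}$. Let $L=K\cup\bigcup_nK_n$. Then $L\in\K^{(2k)}$, and each point outside $K$ has a neighborhood which misses $K$ and all but finitely many $K_n$.
\end{lemma}

\begin{proof}
A clopen set containing $K$ contains all but finitely many $K_n$. This gives the last claim, and shows that $L$ is compact. Near a point outside $K$, the set $L$ agrees with a finite union of members of $\K^{(k)}$. So the $k$th derivative of $L$ is contained in $K$, and the $2k$th is empty.
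\end{proof}

For $s\in2^{<\omega}$ let $[s]$ be the set of points of $2^\omega$ extending $s$. For compact $K$ let $T(K)=\{s:K\cap[s]\ne\emptyset\}$. Suppose $P\subseteq\K^{(\omega)}$ contains all singletons and is closed under compact subsets and finite unions. Then
\[
I(P)=\{a\subseteq2^{<\omega}:a\subseteq T(K)\text{ for some }K\in P\}
\]
is an ideal on $2^{<\omega}$, a set which we identify with $\omega$. The map $T$ is an order isomorphism of $P$ onto a cofinal subset of $I(P)$, so $I(P)\te P$. The relation $a\subseteq T(K)$ is closed, so $I(P)$ is analytic when $P$ is. Note that $I(P)$ always contains the compact family of branches,
\[
\B=\{T(\{y\}):y\in2^\omega\}.
\]

\subsection{A Rank on the Cantor Set}

Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. For $x\in2^\omega$ and $i<\omega$ define $(x)_i\in2^\omega$ by $(x)_i(j)=x(1+\langle i,j\rangle)$. Then $x\mapsto(x(0),((x)_i)_i)$ is a homeomorphism of $2^\omega$ onto $2\times(2^\omega)^\omega$. Write
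\[
y\prec x\quad\text{if}\quad y(0)=1\text{ and }y=(x)_i\text{ for some }i.
\]
If there is an infinite sequence $x\succ y_0\succ y_1\succ\cdots$, put $\rho(x)=\omega_1$. For all other $x$, define recursively $\rho(x)=\sup\{\rho(y)+1:y\prec x\}$, which is a countable ordinal.

\begin{lemma}\label{le:rank}
(i) If $y\prec x$ and $\rho(y)<\omega_1$, then $\rho(y)<\rho(x)$.

(ii) The set $\{(x,y):\rho(x)\le\rho(y)\}$ is analytic.

(iii) There are points $x_\alpha$, for $\alpha<\omega_1$, such that $\rho(x_\alpha)=\alpha$, and $x_\beta\prec x_\alpha$ whenever $\beta<\alpha$.
\end{lemma}

\begin{proof}
Claim (i) is immediate. For (ii), set $x^\emptyset=x$ and $x^{t^\frown i}=(x^t)_i$ for $t\in\omega^{<\omega}$. Let $S_x$ be the tree of all $t$ such that $x^{t|k}(0)=1$ for $1\le k\le|t|$. The map $x\mapsto S_x$ is continuous. The tree $S_x$ is ill-founded exactly when $\rho(x)=\omega_1$, and otherwise its root has rank $\rho(x)$. By the usual comparison of trees, $\rho(x)\le\rho(y)$ if and only if some map from $S_x$ to $S_y$ preserves proper extension. This is an analytic condition.

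For (iii), recursively pick $x_\alpha$ with $x_\alpha(0)=1$ so that the points $(x_\alpha)_i$ are precisely the zero sequence and the $x_\beta$ for $\beta<\alpha$. The $\prec$-predecessors of $x_\alpha$ are then just these $x_\beta$, and $\rho(x_\alpha)=\alpha$ by induction.
\end{proof}

\section{Calibre Theorems}\label{sec:thms}

\subsection{Two Ways to Converge}

The two lemmas here isolate the arguments which give calibre $\omoneom$ to the two factors in \cite{GM}. The first corresponds to the compact sets, and the second to the $\Sigma$-product. In both, $Z$ is a space with a fixed countable base, and $(z_\alpha)_{\alpha<\omega_1}$ is a family of points of $Z$.

\begin{lemma}\label{le:early}
Let $\Lambda$ be countable, and let $h_\alpha$, for $\alpha<\omega_1$, be ordinal valued functions on $\Lambda$. Then there are $\gamma<\omega_1$ and distinct $\alpha_n<\omega_1$ such that $z_{\alpha_n}\to z_\gamma$ and, for each $\lambda\in\Lambda$, we have $h_{\alpha_n}(\lambda)\ge h_\gamma(\lambda)$ for all but finitely many $n$.
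\end{lemma}

\begin{proof}
For a basic neighborhood $U$ of $z_\gamma$ and a finite $F\subseteq\Lambda$, let
\[
N(\gamma,U,F)=\{\alpha:z_\alpha\in U\text{ and }h_\alpha(\lambda)\ge h_\gamma(\lambda)\text{ for all }\lambda\in F\}.
\]
Suppose that for some $\gamma$ all these sets are infinite. Take a decreasing local base $(U_n)_n$ at $z_\gamma$ of basic sets, and finite sets $F_n$ increasing to $\Lambda$. Any distinct $\alpha_n\in N(\gamma,U_n,F_n)$ are as required.

Otherwise each $\gamma$ has a pair $(U,F)$ with $N(\gamma,U,F)$ finite. There are only countably many pairs, so one of them serves distinct $\gamma_0,\gamma_1,\ldots$. Every sequence of ordinals has a non-decreasing subsequence. So we may assume that $(h_{\gamma_n}(\lambda))_n$ is non-decreasing for each of the finitely many $\lambda\in F$. But now every $\gamma_n$ is in the finite set $N(\gamma_0,U,F)$, a contradiction.
\end{proof}

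\begin{lemma}\label{le:late}
Let $\Gamma$ be any set, and let $g_\alpha:\Gamma\to\omega$, for $\alpha<\omega_1$, have countable supports. Then there are $\gamma<\omega_1$ and distinct $\alpha_n<\omega_1$ such that $z_{\alpha_n}\to z_\gamma$ and $\sup_ng_{\alpha_n}(r)<\omega$ for every $r\in\Gamma$.
\end{lemma}

\begin{proof}
For a basic set $U$ and a finite partial function $p$ from $\Gamma$ to $\omega$, let $N(U,p)=\{\alpha:z_\alpha\in U,\ p\subseteq g_\alpha\}$. For $\beta<\omega_1$, let $\Gamma_\beta$ be the countable set of all $r$ with $g_\alpha(r)\ne0$ for some $\alpha<\beta$.

Choose countable ordinals $\gamma_0<\gamma_1<\cdots$ so that each of the countably many sets $N(U,p)$ with $\operatorname{dom}p\subseteq\Gamma_{\gamma_i}$ is contained in $\gamma_{i+1}$ if it is countable, and meets $[\gamma_i,\gamma_{i+1})$ if it is not. Let $\gamma=\sup_i\gamma_i$. If $\operatorname{dom}p\subseteq\Gamma_\gamma$ and $\gamma\in N(U,p)$, then $N(U,p)$ is uncountable, and so $N(U,p)\cap\gamma$ is infinite.

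Take a decreasing local base $(U_n)_n$ at $z_\gamma$ of basic sets, and finite sets $F_n$ increasing to $\Gamma_\gamma$. Pick distinct $\alpha_n\in N(U_n,g_\gamma|F_n)\cap\gamma$. The sequence $(g_{\alpha_n}(r))_n$ is eventually constant if $r\in\Gamma_\gamma$, and is identically zero otherwise.
\end{proof}

\subsection{$F_\sigma$ Subideals}

A subideal has fewer bounded sets, so it need not inherit a calibre. We now construct $F_\sigma$ subideals which do. The theorem is stated with a parameter $b\in2^\omega$, which is needed only for Theorem~\ref{th:hard}. For $\D\subseteq2^\omega\times\pow$ we write $\D_b=\{a:(b,a)\in\D\}$.

\begin{theorem}\label{th:sub}
Let $\I\subseteq2^\omega\times\pow$ be analytic, with every $\I_b$ an ideal. Let $\C\subseteq\pow$ be nonempty, compact and contained in every $\I_b$. Then there are compact sets
\[
2^\omega\times\C=\C^0\subseteq\C^1\subseteq\cdots\subseteq\I
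\]
such that, setting $\I'=\bigcup_k\C^k$, for every $b$ we have:

(i) $\I'_b$ is an ideal, and

(ii) for each $k$, every sequence in $\C^k_b$ which is bounded in $\I_b$ has a subsequence which is bounded in $\I'_b$.
\end{theorem}

\begin{proof}
Fix a continuous surjection $\phi=(\phi_0,\phi_1):\omega^\omega\to\I$. Give $\omega+1$ the order topology. For $w\in(\omega+1)^\omega$ let $m_n(w)=\max\{n,w(0),\ldots,w(n)\}$, which depends continuously on $w$.

Given a compact $\D\subseteq\I$, we define another compact set $\D^+$. Let $\Omega$ be the set of all $\tau=(b,a,(a_n)_n,w)$ in $2^\omega\times\pow\times\pow^\omega\times(\omega+1)^\omega$ such that $(b,a)\in\D$ and, for all $n$,
\[
(b,a_n)\in\D\quad\text{and}\quad a_n\cap m_n(w)=a\cap m_n(w).
\]
The last equation fails exactly when $a_n$ and $a$ differ at some $i<m_n(w)$, which is an open condition. So $\Omega$ is compact. Put $u(\tau)=a\cup\bigcup_na_n$. Since $m_n(w)\ge n$, for each $l<\omega$ we have
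\[
u(\tau)\cap l=\Big(a\cup\bigcup_{n<l}a_n\Big)\cap l,
\]
and so $u$ is continuous on $\Omega$. Let
\[
\Omega_0=\{\tau\in\Omega:w\in\omega^\omega,\ \phi_0(w)=b\text{ and }u(\tau)\subseteq\phi_1(w)\},
\]
and let $\D^+$ be the image of the compact set $\cl{\Omega_0}$ under $\tau\mapsto(b,u(\tau))$. We check two claims:
\begin{itemize}
\item[(a)] $\D^+\subseteq\I$, and
\item[(b)] every sequence in $\D_b$ which is bounded in $\I_b$ has a subsequence whose union is contained in a member of $\D^+_b$.
\end{itemize}

\noindent{\bf For (a):} Take $\tau=(b,a,(a_n)_n,w)$ in $\cl{\Omega_0}$. Suppose first that $w\in\omega^\omega$. As $\phi$ and $u$ are continuous and inclusion is a closed relation, $\phi_0(w)=b$ and $u(\tau)\subseteq\phi_1(w)$. Hence $u(\tau)\in\I_b$. Suppose instead that $w(l)=\omega$ for some $l$. For $n\ge l$ we have $m_n(w)=\omega$, and so $a_n=a$. Then $u(\tau)$ is a finite union of members of $\D_b$, and again it is in $\I_b$.

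\smallskip

\noindent{\bf For (b):} Let $(c_i)_i$ be the sequence, and $c\in\I_b$ its union. Pick $w\in\omega^\omega$ with $\phi(w)=(b,c)$. By compactness some subsequence converges to a point $a$ of $\D_b$, and $a\subseteq c$. All the $m_n(w)$ are finite, so there are $i_0<i_1<\cdots$ with $c_{i_n}\cap m_n(w)=a\cap m_n(w)$. Then $\tau=(b,a,(c_{i_n})_n,w)$ is in $\Omega_0$, and $u(\tau)$ is the required member of $\D^+_b$.

\smallskip

Now define
\[
\C^{k+1}=(\C^k)^+\cup\{(b,c):c\subseteq a\cup a'\cup k\text{ for some }a,a'\in\C^k_b\}.
\]
The second set is a projection of a compact set. It contains $\C^k$ and is contained in $\I$. So by (a) and induction the $\C^k$ are increasing compact subsets of $\I$. The second set ensures (i), and (b) gives (ii).
\end{proof}

\begin{corollary}\label{co:sub}
In Theorem~\ref{th:sub}, fix $b$ and write $I=\I_b$ and $I'=\I'_b$. Then $I'$ is an $F_\sigma$ ideal, $\C\subseteq I'\subseteq I$, and:

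(1) if $I$ has calibre $\omoneom$, then so does $I'$;

(2) if $I$ is stably calibre $\omoneom$, then so is $I'$;

(3) if $I'$ has a perfect strongly unbounded subset, then so does $I$.
\end{corollary}

\begin{proof}
Let $E$ be uncountable and strongly unbounded in $I'$. Some $E\cap\C^k_b$ is uncountable, and by Theorem~\ref{th:sub}(ii) it is strongly unbounded in $I$. This proves (1). If $E$ is perfect, then $E\cap\C^k_b$ is also compact, and so contains a perfect set. This proves (3).

For (2), let $R$ be $2^o$ and CSBS, and take $((a^j_\alpha)_j,r_\alpha)$ in $(I')^\omega\times R$ for $\alpha<\omega_1$. Choose $k_\alpha\in\omega^\omega$ with $a^j_\alpha\in\C^{k_\alpha(j)}_b$ for all $j$. Convergent sequences in $\omega^\omega$ are bounded, so $\omega^\omega\times R$ is $2^o$ and CSBS. Hence there are distinct $\alpha_n$ such that the triples $((a^j_{\alpha_n})_j,k_{\alpha_n},r_{\alpha_n})$ are bounded in $I^\omega\times\omega^\omega\times R$. For each $j$, the sequence $(a^j_{\alpha_n})_n$ then lies in a single $\C^k_b$ and is bounded in $I$. By Theorem~\ref{th:sub}(ii), each of its subsequences has a subsequence bounded in $I'$. Apply Lemma~\ref{le:diag}.
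\end{proof}

For a single analytic ideal $I$, and a nonempty compact $\C\subseteq I$, we obtain such an $I'$ by taking $\I=2^\omega\times I$.

\section{Product Examples}\label{sec:exs}

\subsection{An Analytic Example}

Let $P$ be the family of those $K\in\K^{(\omega)}$ on which $\rho$ has a local minimum at every point. That is, each $z\in K$ has a neighborhood $N$ such that $\rho(y)\ge\rho(z)$ for all $y\in K\cap N$.

For $y,r\in2^\omega$ let $e(y,r)=1+\min\{i:(y)_i=r\}$, with $e(y,r)=0$ if there is no such $i$. For $K\in\K^{(\omega)}$ put
\[
g_K(r)=\sup\{e(y,r):y\in K\}.
\]
As $K$ is countable, $g_K$ has countable support. Let $Q$ be the family of those $K\in\K^{(\omega)}$ for which $g_K(r)$ is finite for every $r$.

Both $P$ and $Q$ contain all singletons and are closed under compact subsets. Both are closed under finite unions. For $Q$ this holds because $g_{K\cup L}=\max(g_K,g_L)$. For $P$, note that if $z$ lies in only one of two compact sets, then it has a neighborhood missing the other. So $P$ and $Q$ are directed by inclusion.

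\begin{exam}\label{ex:analytic}
The directed sets $P$ and $Q$ satisfy:

(a) $P$ is analytic and $Q$ is Borel,

(b) $P$ and $Q$ are stably calibre $\omoneom$, but

(c) with $x_\alpha$ as in Lemma~\ref{le:rank}, the set $\{(\{x_\alpha\},\{x_\alpha\}):\alpha<\omega_1\}$ is uncountable and strongly unbounded in $P\times Q$.
\end{exam}

\begin{proof}
{\bf For (a):} A nonempty $K\in\K^{(\omega)}$ is in $P$ if and only if
\[
\forall j\ \exists n\ \forall l\ \big(f_l(K)|n\ne f_j(K)|n\ \text{ or }\ \rho(f_j(K))\le\rho(f_l(K))\big).
\]
This is analytic by Lemma~\ref{le:rank}(ii), since all the quantifiers range over $\omega$. The support of $g_K$ consists of the points $(f_j(K))_i$. So $K$ is in $Q$ if and only if
\[
\forall j\ \forall i\ \exists m\ \forall l\ \ e\big(f_l(K),(f_j(K))_i\big)\le m,
\]
which is a Borel condition.

\smallskip

\noindent{\bf For (b):} Let $R$ be $2^o$ and CSBS. Take points $((K^j_\alpha)_j,r_\alpha)$, for $\alpha<\omega_1$, all in $P^\omega\times R$ or all in $Q^\omega\times R$. Choose $k_\alpha\in\omega^\omega$ with $K^j_\alpha\in\K^{(k_\alpha(j))}$ for all $j$. Consider the points
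\[
z_\alpha=((K^j_\alpha)_j,k_\alpha,r_\alpha)
\]
of the $2^o$ space $Z=\K(2^\omega)^\omega\times\omega^\omega\times R$.

Suppose the $\alpha_n$ are distinct and $z_{\alpha_n}\to z_\gamma$. For each $j$ the sequence $(k_{\alpha_n}(j))_n$ is eventually constant. So, by Lemma~\ref{le:union},
\[
L^j=K^j_\gamma\cup\bigcup_nK^j_{\alpha_n}\in\K^{(\omega)}.
\]
Also $(r_{\alpha_n})_n$ has a bounded subsequence. It therefore suffices to choose $\gamma$ and the $\alpha_n$ so that every $L^j$ is in $P$, or in $Q$, as appropriate.

In the case of $Q$, apply Lemma~\ref{le:late} with $\Gamma=\omega\times2^\omega$ and $g_\alpha(j,r)=g_{K^j_\alpha}(r)$. Then $g_{L^j}(r)$ is the larger of $g_\gamma(j,r)$ and $\sup_ng_{\alpha_n}(j,r)$. Both are finite, so $L^j\in Q$.

In the case of $P$, apply Lemma~\ref{le:early} with $\Lambda=\omega\times2^{<\omega}$ and
\[
h_\alpha(j,s)=\min\big(\{\rho(y):y\in K^j_\alpha\cap[s]\}\cup\{\omega_1\}\big).
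\]
Fix $j$, and let $M_m=K^j_\gamma\cup\bigcup_{n<m}K^j_{\alpha_n}$, which is in $P$. Take $z\in L^j$. If $z\notin K^j_\gamma$, then by Lemma~\ref{le:union} the set $L^j$ agrees with some $M_m$ near $z$, and so $z$ is a local minimum of $\rho$ on $L^j$.

If $z\in K^j_\gamma$, then, as $K^j_\gamma\in P$, there is an initial segment $s$ of $z$ with $h_\gamma(j,s)=\rho(z)$. Pick $m$ so that $h_{\alpha_n}(j,s)\ge\rho(z)$ for all $n\ge m$. Thus $\rho\ge\rho(z)$ on $K^j_{\alpha_n}\cap[s]$ for all $n\ge m$. Since $M_m\in P$, there is a neighborhood $N\subseteq[s]$ of $z$ with $\rho\ge\rho(z)$ on $M_m\cap N$. Then $\rho\ge\rho(z)$ on all of $L^j\cap N$. Hence $L^j\in P$.

\smallskip

\noindent{\bf For (c):} The $x_\alpha$ are distinct because their ranks are. Suppose $K\in P$, $L\in Q$, and $K\cap L$ contains infinitely many $x_\alpha$. Then there are $\alpha_0<\alpha_1<\cdots$ such that the $x_{\alpha_n}$ are in $K\cap L$ and converge to some $z\in K$.

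Fix $n$. For each $m>n$ we have $x_{\alpha_n}\prec x_{\alpha_m}$ and $x_{\alpha_m}\in L$. So $x_{\alpha_n}=(x_{\alpha_m})_i$ for some $i<g_L(x_{\alpha_n})$. This bound is finite and does not depend on $m$, so one $i$ works for infinitely many $m$. By continuity $(z)_i=x_{\alpha_n}$, and so $x_{\alpha_n}\prec z$.

By Lemma~\ref{le:rank}(i), $\rho(x_{\alpha_n})<\rho(z)$ for every $n$. Hence $z$ is not a local minimum of $\rho$ on $K$, contrary to $K\in P$.
\end{proof}

\subsection{An $F_\sigma$ Example}

\begin{exam}\label{ex:fsigma}
There are $F_\sigma$ ideals $I$ and $J$ on $\omega$, both stably calibre $\omoneom$, such that $I\times J$ does not have calibre $\omoneom$.
\end{exam}

\begin{proof}
By Example~\ref{ex:analytic}(a) and (b), the ideals $I(P)$ and $I(Q)$ are analytic and stably calibre $\omoneom$. Both contain the compact set $\B$. Corollary~\ref{co:sub} provides $F_\sigma$ ideals $I$ and $J$ which are stably calibre $\omoneom$, with $\B\subseteq I\subseteq I(P)$ and $\B\subseteq J\subseteq I(Q)$.

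The pairs $(T(\{x_\alpha\}),T(\{x_\alpha\}))$, for $\alpha<\omega_1$, lie in $\B\times\B\subseteq I\times J$. By Example~\ref{ex:analytic}(c), no infinite set of them is bounded in $I(P)\times I(Q)$. So none is bounded in $I\times J$.
\end{proof}

\section{The Top Tukey Type, and Primality}\label{sec:top}

The positive half of the independence result is due to M\'atrai. It rests on the next theorem and proposition.

\begin{theorem}[M\'atrai \cite{Matrai}]\label{th:matrai}
It is consistent with ZFC that every top analytic ideal on $\omega$ has a perfect strongly unbounded subset.
\end{theorem}

The proposition is the definable form of primality (see \cite{Matrai}), and we include a proof for the reader's convenience. For distinct $t,t'\in2^\omega$ let $\Delta(t,t')$ be the first place where they differ. Call a sequence $(t_n)_n$ \emph{rapid} if it is strictly increasing in the lexicographic order and the numbers $\Delta(t_n,t_{n+1})$ are strictly increasing. Every strictly increasing sequence has a rapid subsequence. We use a theorem of Louveau, Shelah and Veli\v{c}kovi\'c \cite{LSV} (see also \cite[Chapter~6]{TodR}): for every partition of the rapid sequences into two Borel pieces, there is a perfect subset of $2^\omega$ all of whose rapid sequences lie in the same piece.

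\begin{proposition}\label{pr:perfect}
Let $I_0$ and $I_1$ be analytic ideals. If $I_0\times I_1$ has a perfect strongly unbounded subset, then so does $I_0$ or $I_1$.
\end{proposition}

\begin{proof}
Let $t\mapsto(a^0_t,a^1_t)$ be a homeomorphism of $2^\omega$ onto a strongly unbounded subset of $I_0\times I_1$. Applying Corollary~\ref{co:sub}(3) with the compact sets $\{a^i_t:t\in2^\omega\}$, we may assume that $I_0$ and $I_1$ are $F_\sigma$.

Partition the rapid sequences according to whether $\bigcup_na^0_{t_n}\in I_0$. When this holds, $\bigcup_na^1_{t_n}\notin I_1$. So there are a perfect $H\subseteq2^\omega$ and an $i<2$ such that $\bigcup_na^i_{t_n}\notin I_i$ for all rapid sequences in $H$.

As $H$ is order isomorphic to $2^\omega$, it has an order reversing homeomorphism $\sigma$. If $A\subseteq H$ is infinite, then $A$ or $\sigma[A]$ contains a rapid sequence. So the continuous map $t\mapsto a^i_t\cup a^i_{\sigma(t)}$ takes every infinite subset of $H$ to an unbounded subset of $I_i$. In particular it is finite-to-one. Its range is uncountable, compact and strongly unbounded, and contains the required perfect set.
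\end{proof}

\begin{theorem}\label{th:main}
Under CH there are two non-top $F_\sigma$ ideals on $\omega$ whose product is top.

Hence, for each of the classes of analytic, Borel and $F_\sigma$ ideals, the statement `if the product of two ideals in the class is top, then one of them is top' is independent of ZFC.
\end{theorem}

\begin{proof}
The ideals $I$ and $J$ of Example~\ref{ex:fsigma} have calibre $\omoneom$, so they are not top. Their product has a strongly unbounded subset of size $\omega_1$, so under CH it is top. Thus CH refutes the statement for all three classes.

Now work in a model as in Theorem~\ref{th:matrai}. If a product of two analytic ideals is top, then it has a perfect strongly unbounded subset. By Proposition~\ref{pr:perfect} so does one of the factors, and that factor is top. Thus the statement holds for all three classes.
\end{proof}

In particular, under CH no non-top directed set of size at most $\ctm$ lies above all the non-top $F_\sigma$ ideals. The remaining results are theorems of ZFC.

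\begin{corollary}\label{co:noperf}
There is an $F_\sigma$ ideal which has an uncountable strongly unbounded subset, but no perfect one.
\end{corollary}

\begin{proof}
Take $I\times J$ from Example~\ref{ex:fsigma}, and apply Proposition~\ref{pr:perfect}.
\end{proof}

He, Hru\v{s}\'ak, Rojas-Rebolledo and Solecki \cite{HHRS} proved a dichotomy for the class of flat $F_\sigma$ ideals, in which the well-behaved ideals are those Tukey below the density zero ideal. No basic order bounds the non-top $F_\sigma$ ideals in general. To see this we use productivity to separate Tukey types, as is done for $\sum\omega^{\omega_1}$ in \cite{GM}.

\begin{corollary}\label{co:csbs}
Let $I$ and $J$ be as in Example~\ref{ex:fsigma}. If $R$ is a $2^o$ and CSBS directed set, then $R\not\tq I$ and $R\not\tq J$.
\end{corollary}

\begin{proof}
If $R\tq I$, then $R\times J\tq I\times J$. But $R\times J$ has calibre $\omoneom$ and $I\times J$ does not. The other case is symmetric.
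\end{proof}

Our last result rules out any description of the non-top $F_\sigma$ ideals by the existence of a real satisfying a coanalytic condition.

\begin{theorem}\label{th:hard}
For every $\mathbf{\Sigma}^1_2$ set $A\subseteq2^\omega$ there is an $F_\sigma$ set $\J\subseteq2^\omega\times\pow$, all of whose sections $\J_b$ are ideals, such that:

(i) if $b\in A$, then $\J_b$ has a perfect strongly unbounded subset, and

(ii) if $b\notin A$, then $\J_b$ has calibre $\omoneom$.

\noindent In particular, $\{b:\J_b\text{ is top}\}=A$.
\end{theorem}

\begin{proof}
Let $A$ be the projection to the first coordinate of a coanalytic set $B\subseteq2^\omega\times2^\omega$. For $x\in2^\omega$ let $Y_x=\{y:(y)_0=x\}$, which is a perfect set. Define
\[
P_b=\{K\in\K^{(\omega)}:K\cap Y_x\text{ is finite whenever }(b,x)\in B\}.
\]
Each $P_b$ contains all singletons and is closed under compact subsets and finite unions. A nonempty $K\in\K^{(\omega)}$ is in $P_b$ if and only if, for every $j$, the point $x=(f_j(K))_0$ satisfies $(b,x)\notin B$ or $K\cap Y_x$ is finite. The first alternative is analytic. The second is Borel, since it says that for some $m$, every $f_l(K)$ lying in $Y_x$ is among $f_0(K),\ldots,f_m(K)$.

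So $\{(b,K):K\in P_b\}$ is analytic, and hence so is $\I=\{(b,a):a\in I(P_b)\}$. Apply Theorem~\ref{th:sub} with $\C=\B$, and let $\J=\I'$.

If $b\in A$, pick $x$ with $(b,x)\in B$. The perfect set $\{T(\{y\}):y\in Y_x\}$ is contained in $\B$ and is strongly unbounded in $I(P_b)$. So it is strongly unbounded in $\J_b$.

If $b\notin A$, then $P_b=\K^{(\omega)}$. An uncountable subset of $\K^{(\omega)}$ has uncountably many members in some $\K^{(k)}$. By second countability, these include a non-trivial convergent sequence together with its limit, and that sequence is bounded by Lemma~\ref{le:union}. So $I(P_b)$ has calibre $\omoneom$, and by Corollary~\ref{co:sub}(1) so does $\J_b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} T. Benhamou, F. Wu, \emph{Diamond principles and Tukey-top ultrafilters on a countable set}, Topology Appl. 381 (2026), Paper No. 109739.

\bibitem{GM} P. Gartside, J. Morgan, \emph{Products of directed sets with calibre $(\omega_1,\omega)$}, arXiv preprint, January 2024.

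\bibitem{GV} J. Greb\'ik, Z. Vidny\'anszky, \emph{Tall $F_\sigma$ subideals of tall analytic ideals}, Proc. Amer. Math. Soc. 151 (2023), 4043--4046.

\bibitem{HHRS} J. He, M. Hru\v{s}\'ak, D. Rojas-Rebolledo, S. Solecki, \emph{Tukey order among $F_\sigma$ ideals}, J. Symb. Log. 86 (2021), 855--870.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{LSV} A. Louveau, S. Shelah, B. Veli\v{c}kovi\'c, \emph{Borel partitions of infinite subtrees of a perfect tree}, Ann. Pure Appl. Logic 63 (1993), 271--281.

\bibitem{LV} A.~Louveau and B.~Veli\v{c}kovi\'c, \emph{Analytic ideals and cofinal types}, Ann. Pure Appl. Logic 99 (1999), 171--195.

\bibitem{Matrai} T. M\'atrai, \emph{Infinite dimensional perfect set theorems}, Trans. Amer. Math. Soc. 365 (2013), 23--58.

\bibitem{ST} S.~Solecki and S.~Todorcevic, \emph{Cofinal types of topological directed orders}, Ann. Inst. Fourier 54 (2004), 1877--1911.

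\bibitem{Tod} S. Todorcevic, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985), 711--723.

\bibitem{TodR} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\end{thebibliography}
\end{document}
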